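\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\row}{\operatorname{row}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\bbz}{\mathbb Z}
\newcommand{\bbn}{\mathbb N}
\newcommand{\Tp}{\Theta_\vartriangle^+(n)}
\newcommand{\wit}{\widetilde}
\newcommand{\sgb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\gb}[2]{\left[\!\!\left[\genfrac{}{}{0pt}{}{#1}{#2}\right]\!\!\right]}

\begin{document}

\title[The multiplication formula for quantum affine $\mathfrak{gl}_n$]
{The multiplication formula for quantum affine $\mathfrak{gl}_n$, one summand at a time}
\author{Claude}
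\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula for multiplication by a semisimple module in the Hall algebra of a cyclic quiver, discovered by Du and Fu and proved with quiver representations by Du and Zhao \cite[Thm~2.1]{DZ}. The proof is a single induction which splits off a longest direct summand, and the only linear algebra counted in it is the number of vectors in a vector space. As applications, we recover the existence of Hall polynomials and obtain, by one computation, all the canonical basis elements for quantum affine $\mathfrak{gl}_2$ found by Du and Zhao.
\end{abstract}

\maketitle

\section{Introduction}

The positive part of the quantum loop algebra of $\mathfrak{gl}_n$ is the Ringel--Hall algebra of a cyclic quiver, and this algebra is generated by semisimple modules. Its structure is therefore determined by the rule for multiplying a basis element by a semisimple generator. Du and Fu \cite[Thm~4.5]{DF} found this rule by calculating in affine Hecke algebras and affine $q$-Schur algebras. Fan and Li \cite{FL} gave a geometric proof, which rests on a count of points in Grassmannians from \cite[\S2.2]{Sc}. The prototype of that count, for a quiver with one vertex, is in Macdonald's book \cite[II.4]{Mac}. Du and Zhao \cite[Thm~2.1]{DZ} then proved the Hall algebra formula directly, by reducing to one vertex and enumerating matrices in reduced row-echelon form.

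The counting proofs share a plan. A submodule $U\leq L$ with semisimple quotient is encoded by a subspace. One shows that the isomorphism type of $U$ corresponds to the position of this subspace relative to a flag, and one then counts the subspaces in each position.

In this paper, one observation replaces these steps. If $L=L'\oplus X$, where $X$ is a longest indecomposable summand with generator $x$, then adding to $x$ any vector of $L'$ of the same degree gives a generator of another complement to $L'$. Thus $U$ is obtained from $U\cap L'$ by adjoining either the radical of $X$, in one way, or a copy of $X$, in as many ways as there are vectors in a component of $L'/(U\cap L')$. This determines the type of $U$ and the number of choices together, at all vertices at once (Proposition~\ref{count}). The formula follows on collecting equal terms. Apart from the classification of nilpotent representations, which is needed to state the formula, the proof quotes nothing. Remark~\ref{compare} gives a detailed comparison and the sources of the ideas.

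Du and Zhao applied their formula to reprove the existence of Hall polynomials and to compute the canonical basis elements of Loewy length at most $2$ for quantum affine $\mathfrak{gl}_2$. We shorten these two arguments as well. In the second, a cancellation between two products takes the place of the case analysis in \cite[\S\S7--8 and Appendix]{DZ}.

We state the formula (Theorem~\ref{main}) in \S2 and deduce the existence of Hall polynomials there. The formula is proved in \S3. The canonical basis is treated in \S4 (Theorem~\ref{slices}).

\subsection*{Notation}
We follow \cite{DZ}, whose statements are cited by their numbers in the arXiv version. Fix $n\geq1$ and put $I=\bbz/n\bbz$. Let $\Tp$ be the set of matrices $A=(a_{ij})_{i,j\in\bbz}$ over $\bbn$ with finitely many nonzero entries in each row, such that $a_{ij}=a_{i+n,j+n}$ for all $i,j$ and $a_{ij}=0$ for $i\geq j$. The row sums of $A$ form a vector $\row(A)\in\bbn^I$. The matrix $\wit A^+\in\Tp$ has $(i,j)$-entry $a_{i-1,j}$ for $i<j$.

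For $N\in\bbz$ and $t\in\bbn$, the Gaussian polynomials in $\bbz[v,v^{-1}]$ are
\[
\gb Nt=\prod_{r=1}^t\frac{v^{2(N-r+1)}-1}{v^{2r}-1}
\qquad\text{and}\qquad
\sgb Nt=v^{-t(N-t)}\gb Nt .
\]
Both vanish if $0\leq N<t$, and the second is invariant under $v\mapsto v^{-1}$. A subscript $q$ indicates evaluation at $v^2=q$.

\section{Hall algebras of cyclic quivers and the multiplication formula}

Let $\Delta(n)$ be the quiver with vertices $i\in I$ and arrows $i\to i+1$. By a \emph{module} we mean a finite dimensional nilpotent representation of $\Delta(n)$ over $\mathbb F_q$. This is a graded vector space $L=\bigoplus_{i\in I}L_i$ with a nilpotent linear operator $\theta$ such that $\theta L_i\subseteq L_{i+1}$. Its submodules are the $\theta$-stable graded subspaces. Its radical is $\theta L$, so a quotient $L/U$ is semisimple exactly when $U\supseteq\theta L$.

For integers $i<j$, let $M^{i,j}$ be the module with basis $x,\theta x,\dots,\theta^{j-i-1}x$, where $x$ has degree $i$ and $\theta^{j-i}x=0$. These are the indecomposable modules, and $S_i=M^{i,i+1}$ are the simple ones. Every module is isomorphic to
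\[
M(A)=\bigoplus_{1\leq i\leq n,\ j>i}a_{ij}M^{i,j}
\]
for a unique $A\in\Tp$. For $\alpha\in\bbn^I$, put $S_\alpha=\bigoplus_i\alpha_iS_i$. The module $M^{i,j}$ has top $S_i$ and radical $M^{i+1,j}$, where $M^{j,j}=0$. Hence
\begin{equation}\label{radtop}
\theta M(T)\cong M(\wit T^+),\qquad M(T)/\theta M(T)\cong S_{\row(T)}\qquad(T\in\Tp).
\end{equation}

Let $\mathfrak h^C_{B,A}(q)$ count the submodules $U\leq M(C)$ with $U\cong M(A)$ and $M(C)/U\cong M(B)$. The \emph{Hall algebra} $\mathfrak H_\vartriangle^\diamond(n,q)$ is the associative ring with $\bbz$-basis $\{u_A\mid A\in\Tp\}$ and product
\[
u_B\diamond u_A=\sum_C\mathfrak h^C_{B,A}(q)\,u_C .
\]
We write $u_\alpha$ for the basis element belonging to $S_\alpha$, and read $u_C$ as $0$ if $C$ has a negative entry.

\begin{thm}[{\cite[Thm~4.5]{DF}, \cite[Thm~2.1]{DZ}}]\label{main}
For every prime power $q$, every $\alpha\in\bbn^I$ and every $A\in\Tp$,
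\[
u_\alpha\diamond u_A=\sum_{\substack{T\in\Tp\\ \row(T)=\alpha}}q^{\,\varepsilon(A,T)}
\prod_{\substack{1\leq i\leq n\\ j>i}}\gb{a_{ij}+t_{ij}-t_{i-1,j}}{t_{ij}}_q\,u_{A+T-\wit T^+},
\]
where
\[
\varepsilon(A,T)=\sum_{\substack{1\leq i\leq n\\ i<l<j}}(a_{ij}t_{il}-t_{ij}t_{i+1,l}).
\]
\end{thm}

A nonzero term has $t_{i-1,j}\leq a_{ij}$ for all $i<j$, so the sum is finite. Before giving the proof, we derive a theorem of Guo \cite{Guo} and Ringel \cite{Ri}. As in \cite[II.4]{Mac} and \cite[Thm~2.2]{DZ}, the argument is by triangularity. Removing one radical layer at a time makes the distinguished words of \cite{DZ} unnecessary.

\begin{thm}\label{hall}
For $A,B,C\in\Tp$, there is a polynomial $\varphi^C_{B,A}$ with integer coefficients such that $\mathfrak h^C_{B,A}(q)=\varphi^C_{B,A}(q)$ for all prime powers $q$.
\end{thm}

\begin{proof}
We use induction on $r(B)=\dim\theta M(B)$, which is independent of $q$. Theorem~\ref{main} covers the case $r(B)=0$. Otherwise put $\beta=\row(B)$ and $R=\wit B^+$, so that $r(R)<r(B)$.

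Suppose $U\leq M(B')$ is isomorphic to $M(R)$ and has quotient $S_\beta$. Then $U\supseteq\theta M(B')$. If the inclusion is strict, then $r(B')<r(B)$. If it is an equality, \eqref{radtop} gives $\wit{B'}^+=\wit B^+$ and $\row(B')=\row(B)$, whence $B'=B$. For $B'=B$ the radical is the only such $U$. Therefore
\[
u_B=u_\beta\diamond u_R-\sum_{r(B')<r(B)}\mathfrak h^{B'}_{\beta,R}(q)\,u_{B'} ,
\]
and the coefficients are integer polynomials in $q$ by Theorem~\ref{main}. Multiply on the right by $u_A$, and apply associativity, the induction hypothesis and Theorem~\ref{main}.
\end{proof}

\section{Proof of Theorem \ref{main}}

Write a module as a sum of indecomposables in order of length:
\[
L=X_1\oplus\dots\oplus X_m,\qquad \dim X_1\leq\dots\leq\dim X_m .
\]
Let $S_{i_r}$, with $i_r\in I$, be the top of $X_r$. An \emph{inversion} of a subset $P\subseteq\{1,\dots,m\}$ is a pair $r<s$ with $r\in P$, $s\notin P$ and $i_r=i_s$. Let $\inv(P)$ be the number of inversions.

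\begin{prop}\label{count}
The submodules $U$ of $L$ containing $\theta L$ can be divided into classes, indexed by the subsets $P\subseteq\{1,\dots,m\}$, so that the class $P$ has $q^{\inv(P)}$ members and each of them satisfies
\[
U\cong\bigoplus_{r\in P}\theta X_r\oplus\bigoplus_{s\notin P}X_s,\qquad
L/U\cong\bigoplus_{r\in P}S_{i_r}.
\]
\end{prop}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Write $L=L'\oplus X$, where $X=X_m$ is generated by $x$ of degree $i=i_m$. If $U\supseteq\theta L$, then $U\cap L'\supseteq\theta L'$. So we fix $U'\leq L'$ in the class $P'\subseteq\{1,\dots,m-1\}$ and list the submodules $U\supseteq\theta L$ with $U\cap L'=U'$.

Exactly one of them lies in $L'\oplus\theta X$, namely $U'\oplus\theta X$. Its quotient is $(L'/U')\oplus S_i$, and we put it in the class $P'\cup\{m\}$.

Each of the others, being graded and containing $\theta X$, contains $x+y$ for some $y\in L'_i$. Conversely, take any $y\in L'_i$ and let $X_y$ be the submodule generated by $x+y$. Since $X$ is a longest summand, $\theta^{\dim X}y=0$. Hence the projection $L\to X$ maps $X_y$ isomorphically onto $X$, and
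\[
L=L'\oplus X_y .
\]
It follows that $U'\oplus X_y$ is the unique submodule which contains $x+y$ and meets $L'$ in $U'$. It is isomorphic to $U'\oplus X$ and has the semisimple quotient $L'/U'$. We put it in the class $P'$. Two vectors $y,y'$ give the same submodule if and only if $y-y'\in U'_i$, so the number of these submodules is
\[
|L'_i/U'_i|=q^{\#\{r\in P'\,\mid\, i_r=i\}}.
\]
This exponent is the number of inversions $(r,m)$ of $P'$ as a subset of $\{1,\dots,m\}$, while $P'\cup\{m\}$ has no inversion involving $m$. Thus both classes have the stated size.
\end{proof}

We also need the classical description of Gaussian polynomials by inversions (cf.\ \cite[\S1.7]{St}): for $c,t\in\bbn$,
\begin{equation}\label{gauss}
\sum_{\substack{Q\subseteq\{1,\dots,c\}\\ |Q|=t}}q^{\#\{1\leq r<s\leq c\,\mid\, r\in Q,\ s\notin Q\}}=\gb ct_q .
\end{equation}
This is clear if $ct=0$. Otherwise, separating the cases $c\in Q$ and $c\notin Q$ reduces it, by induction, to Pascal's rule $\gb ct_q=\gb{c-1}{t-1}_q+q^t\gb{c-1}{t}_q$.

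\begin{proof}[Proof of Theorem \ref{main}]
To find the coefficient of $u_C$ in $u_\alpha\diamond u_A$, apply Proposition~\ref{count} to $L=M(C)$. Say that $P$ has \emph{type} $T\in\Tp$ if it selects $t_{ij}$ of the $c_{ij}$ summands $M^{i,j}$, for all $1\leq i\leq n$ and $j>i$. By \eqref{radtop}, the members of such a class satisfy
\[
U\cong M(C-T+\wit T^+),\qquad L/U\cong S_{\row(T)}.
\]
So the types which contribute are those with $\row(T)=\alpha$ and $C=A+T-\wit T^+$.

An inversion between non-isomorphic summands is the same as a selected copy of some $M^{i,l}$ together with an unselected copy of some $M^{i,j}$, where $l<j$. For given $i,l,j$ there are $t_{il}(c_{ij}-t_{ij})$ of these. The inversions among the copies of each $M^{i,j}$ are accounted for by \eqref{gauss}. Hence the type $T$ contributes
\[
\sum_{P\text{ of type }T}q^{\inv(P)}
=q^{\sum t_{il}(c_{ij}-t_{ij})}\prod_{\substack{1\leq i\leq n\\ j>i}}\gb{c_{ij}}{t_{ij}}_q ,
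\]
where unlabelled sums run over $1\leq i\leq n$ and $i<l<j$. Now $c_{ij}-t_{ij}=a_{ij}-t_{i-1,j}$. Shifting $i$ by one, using periodicity and $t_{i+1,i+1}=0$, gives $\sum t_{il}t_{i-1,j}=\sum t_{i+1,l}t_{ij}$. The exponent is therefore $\varepsilon(A,T)$.
\end{proof}

\begin{exam}
Let $n=2$, $L=S_1\oplus S_1\oplus M^{1,3}$ and $\alpha=(1,0)$. The subsets $\{1\},\{2\},\{3\}$ have $2,1,0$ inversions, respectively. So, among the submodules with quotient $S_1$, there are $q^2+q=q\gb21_q$ isomorphic to $S_1\oplus M^{1,3}$ and one isomorphic to $2S_1\oplus S_2$.
\end{exam}

\begin{rmk}\label{compare}
(1) The proof in \cite[\S3]{DZ} counts echelon matrices of full rank (Lemma~3.1), identifies by rank conditions the matrices whose kernels have a prescribed type and counts them (Proposition~3.2), factors the Hall number over the vertices (Lemma~3.4), and determines which extensions occur. Proposition~\ref{count} and Pascal's rule do the work of these four steps. The final shift of the index $i$ is the same as in \cite{DZ}. Unlike the approach of \cite{Mac,Sc,FL}, ours needs neither the number of subspaces of a vector space nor a criterion for reading off the type of a submodule from its position.

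(2) The ingredients are old. Describing a subobject of a direct sum by an intersection and a projection is Goursat's device, which was used for quiver Grassmannians in \cite{CC}. With hindsight, our classes are the products of Schubert cells in the Grassmannians of $L/\theta L$, and the substitution $x\mapsto x+y$ is an elementary case of the lifting of triangular matrices to automorphisms of $L$; see \cite[Lem.~1]{Sa} for the version with socles. The saving comes from making this substitution for one longest summand only, where it can also be counted immediately.
\end{rmk}

\section{Computing the slices of Loewy length at most two}

Let $\langle\alpha,\beta\rangle=\sum_{i\in I}\alpha_i(\beta_i-\beta_{i+1})$ be the Euler form, and write $\mathbf d(A)$ for the dimension vector of $M(A)$. The \emph{Ringel--Hall algebra} has the $\bbz[v,v^{-1}]$-basis $\{u_A\}$ and the product
\[
u_Bu_A=v^{\langle\mathbf d(B),\mathbf d(A)\rangle}\sum_C\varphi^C_{B,A}(v^2)\,u_C .
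\]
Put $\wit u_A=\wit u_{M(A)}=v^{\dim\End M(A)-\dim M(A)}u_A$. We recall the definition of the canonical basis; see \cite[\S7]{VV} and \cite[\S5]{DZ}. There is a ring involution, the \emph{bar involution}, which sends $v$ to $v^{-1}$ and fixes every $\wit u_{S_\alpha}$. The canonical basis element $\mathsf c_A$ is the unique bar-invariant element of $\wit u_A+\sum_{B<A}v^{-1}\bbz[v^{-1}]\wit u_B$, where $<$ is the degeneration order on modules of a given dimension vector.

The $\wit u_B$ and the $\mathsf c_B$ span the same $\bbz[v^{-1}]$-lattice $\mathcal L$, so $0$ is the only bar-invariant element of $v^{-1}\mathcal L$. Hence a bar-invariant element congruent to $\wit u_A$ modulo $v^{-1}\mathcal L$ equals $\mathsf c_A$.

From now on $n=2$. Fix a module of Loewy length at most $2$,
\[
M(A)=aS_1\oplus bS_2\oplus cM^{1,3}\oplus dM^{2,4}\qquad(a,b,c,d\in\bbn),
\]
and let $(p_1,p_2)=(a+c+d,\,b+c+d)$ be its dimension vector. For $0\leq k\leq c$ and $0\leq l\leq d$, let $\wit u_{(k,l)}$ be the basis element belonging to
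\[
(p_1-k-l)S_1\oplus(p_2-k-l)S_2\oplus kM^{1,3}\oplus lM^{2,4},
\]
so that $\wit u_{(c,d)}=\wit u_A$. Define the bar-invariant monomials
\[
m^{(k,l)}=\wit u_{kS_1\oplus lS_2}\,\wit u_{(p_1-k)S_1\oplus(p_2-l)S_2},
\]
and set $m^{(k,l)}=0$ if $k<0$ or $l<0$. The next lemma is a form of \cite[Lem.~7.2]{DZ}.

\begin{lem}\label{monomial}
With $N_i=p_i-(k-x)-(l-y)$, we have
\[
m^{(k,l)}=\sum_{x=0}^k\sum_{y=0}^l v^{2xy-xN_2-yN_1}\sgb{N_1}{x}\sgb{N_2}{y}\,\wit u_{(k-x,l-y)} .
\]
\end{lem}

\begin{proof}
Both factors are semisimple. In a nonzero term of Theorem~\ref{main}, the only entries in rows $1$ and $2$ of $T$ that can be nonzero are thus $t_{12}=x$, $t_{13}=k-x$, $t_{23}=y$ and $t_{24}=l-y$. Then $\varepsilon=0$, and the Hall polynomial is
\[
\gb{N_1}{x}\gb{N_2}{y}=v^{x(N_1-x)+y(N_2-y)}\sgb{N_1}{x}\sgb{N_2}{y}.
\]
Put $p=p_1+p_2$ and $\rho=k+l-x-y$. The endomorphism algebra of the module indexed by $(k-x,l-y)$ has dimension
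\[
N_1^2+N_2^2+\rho(N_1+N_2)+\rho^2=p_1^2+p_2^2-\rho(p-\rho).
\]
The endomorphism algebras of the two factors and the Euler form contribute
\[
k^2+l^2+(p_1-k)^2+(p_2-l)^2+(k-l)(p_1-k-p_2+l)=p_1^2+p_2^2-(k+l)(p-k-l).
\]
The second quantity minus the first is $-(x+y)(N_1+N_2-x-y)$. Adding $x(N_1-x)+y(N_2-y)$ gives the stated exponent.
\end{proof}

\begin{thm}[cf.\ {\cite[Thms~7.4 and 8.1]{DZ}}]\label{slices}
For all $a,b,c,d\in\bbn$,
\[
\mathsf c_A=\begin{cases}
\displaystyle\sum_{s\geq0}\sgb{b-a}{s}\big(m^{(c-s,d)}-m^{(c-1-s,d-1)}\big),&\text{if }a\geq b;\\[3ex]
\displaystyle\sum_{s\geq0}\sgb{a-b}{s}\big(m^{(c,d-s)}-m^{(c-1,d-1-s)}\big),&\text{if }a\leq b.
\end{cases}
\]
\end{thm}

\begin{proof}
By the symmetry between the two vertices, we may assume $e=a-b\geq0$. For $N\in\bbn$, the $q$-binomial theorem \cite[I.2, Ex.~3]{Mac} states that
\[
G_N(z):=\prod_{r=1}^N(1+v^{N+1-2r}z)=\sum_{s\geq0}\sgb Ns z^s,\qquad
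\frac1{G_N(z)}=\sum_{s\geq0}\sgb{-N}{s}z^s .
\]
Put $f^{(k,l)}=\sum_{s\geq0}\sgb{-e}{s}m^{(k-s,l)}$. By Lemma~\ref{monomial}, this is a combination of the $\wit u_{(k-x,l-y)}$ with $0\leq x\leq k$ and $0\leq y\leq l$. Fix one of these basis elements. It determines $N_1$ and $N_2$, and we have $N_1=N_2+e$ and $N_2\geq y$. Its coefficient in $f^{(k,l)}$ is the coefficient of $z^x$ in
\[
F(z)=v^{-yN_1}\sgb{N_2}{y}\,\frac{G_{N_1}(v^{2y-N_2}z)}{G_e(z)} .
\]
The factors of the numerator are $1+v^{e+1+2y-2r}z$ for $1\leq r\leq N_2+e$, and those with $y<r\leq y+e$ cancel the denominator. Put $w_r=v^{-(e+2r-1)}$, so that $w_1\cdots w_y=v^{-y(e+y)}$. What remains is
\begin{equation}\label{product}
F(z)=v^{-y(N_2-y)}\sgb{N_2}{y}\,\prod_{r=1}^{y}(z+w_r)\prod_{r=1}^{N_2-y}(1+w_rz).
\end{equation}
The factor in front of the products lies in $1+v^{-1}\bbz[v^{-1}]$, and every $w_r$ is a negative power of $v$. So $F(z)\equiv z^y$ modulo $v^{-1}\bbz[v^{-1}][z]$, and
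\[
f^{(k,l)}\equiv\sum_{x=0}^{\min(k,l)}\wit u_{(k-x,l-x)}\pmod{v^{-1}\mathcal L}.
\]
Thus $f^{(c,d)}-f^{(c-1,d-1)}$ is congruent to $\wit u_A$. It is bar-invariant, so it equals $\mathsf c_A$.
\end{proof}

\begin{rmk}
We have $\sgb0s=\delta_{s,0}$, and $\sgb{-e}{s}=(-1)^s\sgb{e-1+s}{e-1}$ for $e\geq1$. So Theorem~\ref{slices} with $cd\neq0$ gives the three cases of \cite[Thm~8.1]{DZ}. With $cd=0$ it gives the formulas of \cite[Thm~7.4]{DZ}. For instance, if $d=0$ and $a\geq b$, then \eqref{product} yields
\[
\mathsf c_A=\sum_{x=0}^c v^{-x(a+x)}\sgb{b+x}{x}\wit u_{(c-x,0)} .
\]
These combinations of monomials were found by Du and Zhao, and similar ones occur in \cite{Xi,FR}. Expanding \eqref{product} in powers of $z$ recovers the identity of Xi \cite[\S3.1]{Xi} used in \cite{DZ,FR}. It is keeping the product unexpanded that removes the recursion and the degree estimates of \cite[\S8 and Appendix]{DZ}.
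\end{rmk}

\end{document}
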